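# Adsorption of solutes at liquid–vapor interfaces: Exact solution of the lattice gas model

Claude

*Autonomous unpublished manuscript*

**Abstract.** A lattice gas with one solute reproduces the energy and entropy minima that accompany ion adsorption at liquid–vapor interfaces. Its analytical treatment has so far relied on solid-on-solid and Gaussian approximations, which hold in a limited window of temperature. Here we solve the two-dimensional model without approximation. We obtain the free energy profile of a solute midway along an interface of finite length, at every subcritical temperature and every solute–solvent coupling, and the Gibbs surface excess in closed form. For a solute with no preference between the phases, we show that a long interface produces energy and entropy minima at all temperatures below the critical point. The long capillary waves that deepen these minima drop out of the surface excess. We also prove, in any dimension and for any solute shape, that surface propensity is greatest when the solute–solvent attraction is exactly half the solvent–solvent attraction.

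## I. Introduction

Ions that adsorb at the surface of water typically lose both energy and entropy in doing so [1]. Vaikuntanathan, Shaffer and Geissler [2] showed that a two-dimensional lattice gas behaves in the same way. In their simulations adsorption was strongest when the solute–solvent coupling $\epsilon_1$ was half the solvent–solvent coupling $\epsilon_0$. Their theory discards bubbles and overhangs, restricts height steps to one cell, and treats the remaining fluctuations as Gaussian. For a system 30 cells wide it is accurate when $\epsilon_0/6<k_BT<\epsilon_0/3$ and fails on both sides of this range. The critical point lies at $k_BT_c\approx0.567\,\epsilon_0$.

Lattice models with rough interfaces have since become quantitative tools for hydrophobic solvation [3], and dilute adsorption continues to be studied in other models [4]. The contribution of capillary waves to the adsorption entropy has remained a matter of debate [5]. An exactly solved example can separate the properties of a model from those of its approximations.

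The closest exact results concern either an interface without a solute or a solute without an interface. Abraham and Reed [6] calculated the density profile of the neat interface, and Bricmont, Lebowitz and Pfister [7] analyzed its local structure at low temperature. Near $T_c$, field theory shows that local observables follow an error function plus a Gaussian correction [8,9]. The amplitude of that correction for a lattice observable is not universal, and for the energy it was fitted to simulations in Ref. [9]. Point defects in a homogeneous Ising model have also been treated exactly [10–12]. To our knowledge, neither the exact profile of a solute crossing the interface nor its surface excess has been obtained.

We obtain both in this paper. Section II defines the model. Section III presents the exact profiles and their consequences, and Sec. IV derives them. Section V discusses what carries over to three dimensions, on the basis of inequalities proved in the Appendix.

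## II. Lattice gas model

We use the Hamiltonian of Ref. [2],

$$H=-\epsilon_0\sum_{\langle ij\rangle}n_in_j-\mu\sum_in_i-\epsilon_1\sum_{i=1}^4n_i ,\tag{1}$$

at coexistence, $\mu=-2\epsilon_0$. The solute excludes solvent from cell 0. Cells 1, 2, 3, 4 are its right, upper, left and lower neighbors.

Columns are labeled $x=0,\dots,L$ with $L=2M$, and rows by half-integers $y$. Boundary cells are occupied for $y<0$ and empty for $y>0$, which places the Gibbs dividing surface at $y=0$. The solute sits at $(M,h)$. As in the theory of Ref. [2], the top and bottom boundaries are sent to infinity.

In the variables $\sigma_i=2n_i-1$, the neat solvent is a zero-field Ising model with reduced coupling $K$, and the solute exerts a reduced field $\lambda$ on its neighbors. We define

$$\begin{gathered}K=\frac{\beta\epsilon_0}{4},\qquad \lambda=\frac{\beta(2\epsilon_1-\epsilon_0)}{4},\qquad s=\sinh2K,\qquad c=\cosh 2K,\\ \eta=\frac{c-\cosh2\lambda}{2s^2},\qquad \zeta=1-2c\eta .\end{gathered}\tag{2}$$

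The condition $T<T_c$ means $s>1$. Averages over the neat solvent are written $\langle\cdot\rangle$, or $\langle\cdot\rangle_+$ when all boundary cells are occupied.

Let $Z(h)=e^{-\beta F(h)}$ be the partition function with the solute at height $h$, divided by that of the neat solvent. Its limits in the liquid and the vapor are $Z_l=Z(-\infty)$ and $Z_v=Z(\infty)$. We measure surface propensity by

$$P(h)=\frac{Z(h)+Z(-h)}{Z_l+Z_v}.\tag{3}$$

At the dividing surface this corresponds to twice the propensity plotted in Ref. [2].

## III. Exact profiles

The solution is built from the functions $\gamma(\theta)>0$ and $\chi(\theta)$ defined by

$$\cosh\gamma=\frac{c^2}{s}-\cos\theta,\qquad e^{i\chi}\sinh\gamma=c-\frac{c\cos\theta-i\sin\theta}{s}.\tag{4}$$

Below $T_c$ we have $|\chi|<\pi/2$. The function $D=\cosh M\gamma+e^{i\chi}\sinh M\gamma$ therefore has positive real part, and we may define

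$$\Gamma=\frac{\bar D}{D}=\exp\sum_n\kappa_ne^{in\theta},\quad \Lambda=\exp\sum_{n>0}\kappa_ne^{in\theta},\quad f\propto\frac1D,\quad \varphi=\frac f\Lambda,\quad \psi=\bar\Lambda f .\tag{5}$$

Bars denote complex conjugates. Integer subscripts denote Fourier coefficients, as in $f=\sum_n f_ne^{in\theta}$, and all of these are real. We normalize $\sum_n f_n^2=1$. Since $\ln\Gamma=-2i\arg D$ is odd in $\theta$, we have $\kappa_{-n}=-\kappa_n$ and $\Gamma=\Lambda/\bar\Lambda$.

Our main result holds for every even $L$, every $T<T_c$, every real $\epsilon_1$ and every height $h=j+\tfrac12$:

$$Z(h)=\tfrac12e^{2\beta\epsilon_1}\,[\Phi(h)+\Theta(h)] .\tag{6}$$

The part even in $h$ is

$$\begin{aligned}\Phi(h)=\Phi_+&+2\eta(\zeta+2\eta u_x)\,[(c+1)X_+-(c-1)X_-]+2s\eta(\zeta+2\eta u_y)\,X_0\\&+4\eta^2(1-v_L)\,[(c+1)X_++(c-1)X_-],\end{aligned}\tag{7}$$

where $X_+=f_{j+1}f_{-j}$, $X_-=f_jf_{-j-1}$, $X_0=f_jf_{-j}+f_{j+1}f_{-j-1}$, and

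$$\begin{gathered}\Phi_+=\tfrac12(\zeta+2\eta u_x)^2+\tfrac12(\zeta+2\eta u_y)^2-2\eta^2(1-v_L)^2,\qquad u_y=c-s\Gamma_0,\\ u_x=\tfrac12[(c-1)\Gamma_{-1}-(c+1)\Gamma_1],\qquad v_L=-\tfrac12[(c-1)\Gamma_{-1}+(c+1)\Gamma_1].\end{gathered}\tag{8}$$

The part odd in $h$ is

$$\Theta(h)=\frac{\sinh2\lambda}{s}\Big\{(1+2c\eta)\,m(h)-s\eta\,[m(h+1)+m(h-1)+2\tilde m(h)]\Big\}.\tag{9}$$

Here $m$ and $\tilde m$ are the magnetizations of the neat solvent in columns $M$ and $M\pm1$:

$$\begin{gathered}m(h)=m_0\sum_n\operatorname{sgn}(n-h)\,\varphi_n\psi_n,\qquad m_0=\exp\Big(-\tfrac12\sum_{n>0}n\kappa_n^2\Big),\\ \tilde m(h)=(c/s+\kappa_1)\,m(h)+m_0(\varphi_j\psi_{j+1}-\psi_j\varphi_{j+1}).\end{gathered}\tag{10}$$

Exact energy and entropy profiles follow from $E=-\partial\ln Z/\partial\beta$ and $TS=E-F$.

For a long interface these expressions simplify. At fixed $T$ and $\epsilon_1$, and uniformly in $h$,

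$$Z(h)=\frac{Z_l+Z_v}{2}\,[1+\ell\,G(h)]-\frac{Z_l-Z_v}{2}\operatorname{erf}\frac{h}{\sqrt2\,w}+O(L^{-1}),\tag{11}$$

where

$$G(h)=\frac{e^{-h^2/2w^2}}{\sqrt{2\pi}\,w},\qquad w^2=\frac{L}{4\sinh\tau},\qquad \tau=2K+\ln\tanh K .\tag{12}$$

The width $w$ is that of the neat interface [6], and $\tau$ is Onsager's reduced surface tension [13]. The affinity of the solute for the interface is contained in a single length,

$$\boxed{\;\ell=4\eta\,\frac{(1+s)(\zeta+2\eta u)+2c\eta(1-v)}{(\zeta+2\eta u)^2-2\eta^2(1-v)^2}\;}\tag{13}$$

with

$$u=c\Big[\frac12-\frac{1-k}{\pi}\mathbf K(k)\Big],\qquad v=\frac{2}{\pi k}\big[\mathbf E(k)-(1-k^2)\mathbf K(k)\big].\tag{14}$$

Here $\mathbf K$ and $\mathbf E$ are the complete elliptic integrals of modulus $k=s^{-2}$.

We also show that $\sum_h[P(h)-1]\to\ell$. For a dilute solution with solute densities $\rho_l$ and $\rho_v$ in the two phases, the surface excess is therefore $\tfrac12(\rho_l+\rho_v)\ell$. By the Gibbs adsorption equation, the reduced surface tension to first order in concentration is

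$$\tau-\tfrac12(\rho_l+\rho_v)\,\ell .\tag{15}$$

At $\epsilon_1=\epsilon_0/2$ we have $\Theta=0$ and $\zeta=2\eta$, so that

$$\ell=4\,\frac{(1+s)(1+u)+c(1-v)}{2(1+u)^2-(1-v)^2}.\tag{16}$$

Both ends of the temperature range can be compared with earlier work. As $T\to0$, $\ell\sim4e^{\beta\epsilon_0/2}$, which is the limiting weight of the pinned state in Ref. [2]. As $T\to T_c$, $\ell$ tends to the nonzero value $4/(1+\sqrt2/\pi)$. This solute is an Ising vacancy, and formally setting Eq. (15) to zero gives $-d\ln T_c/d\rho=[K_c(1+\sqrt2/\pi)]^{-1}\approx1.565$. That is the known initial slope for site dilution [11], which does not enter our derivation.

Still at $\epsilon_1=\epsilon_0/2$, the profiles relative to either bulk phase are, up to $O(L^{-1})$,

$$\begin{aligned}\beta\,\Delta F&=-\ell G(h),\\ \beta\,\Delta E&=-\ell G(h)\,[\alpha_\ell+\alpha_w(1-h^2/w^2)],\\ \Delta S/k_B&=-\ell G(h)\,[\alpha_\ell-1+\alpha_w(1-h^2/w^2)],\end{aligned}\tag{17}$$

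where $\alpha_\ell=d\ln\ell/d\ln K$ and $\alpha_w=-d\ln w/d\ln K$. We prove that $\alpha_\ell>0$ and $\alpha_w>1$ for every $T<T_c$. All three limiting profiles thus have a negative global minimum at the dividing surface. Entropy maxima flank this minimum, as observed in Ref. [2], and lie at $h^2=w^2[3+(\alpha_\ell-1)/\alpha_w]$.

The dependence on $\epsilon_1$ can be settled in any dimension $d\ge2$, at any temperature and in any finite box. At every height, $P$ is a strictly decreasing function of $|\epsilon_1-\epsilon_0/2|$, and $P>1$ exactly when $0<\epsilon_1<\epsilon_0$. In that range

$$e(h)\int_{|\lambda|}^{K}\Big(\frac{\sinh2x}{s}\Big)^{2d}dx\;\le\;P(h)-1\;\le\;e(h)\,\frac{\exp[4d(K-|\lambda|)]-1}{4d}.\tag{18}$$

The quantity $e(h)=\sum_{i=1}^{2d}(\langle\sigma_0\sigma_i\rangle_+-\langle\sigma_0\sigma_i\rangle)$ measures the local excess energy of the neat interface.

## IV. Theory

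We begin by writing $Z$ as an average over the neat solvent, in the manner of Widom [14]. Replacing a solvent particle in cell 0 by the solute multiplies the Boltzmann weight by $e^{2\beta\epsilon_1}\prod_{i=1}^4e^{(\lambda-K)\sigma_i}$. Introduce the bond variables $\omega_i=e^{-2K\sigma_0\sigma_i}=c-s\sigma_0\sigma_i$. Then $e^{(\lambda-K)\sigma_0\sigma_i}=p+q\omega_i$, with $p=\sinh(K+\lambda)/s$ and $q=\sinh(K-\lambda)/s$. Hence

$$Z(h)=\tfrac12e^{2\beta\epsilon_1}\Big\langle(1+\sigma_0)\prod_{i=1}^4(p+q\omega_i)\Big\rangle .\tag{19}$$

Let $\omega_J$ be the product of the $\omega_i$ over a subset $J$ of the four neighbors, and let $J^c$ be the complementary subset. The change of variable $\sigma_0\to-\sigma_0$ gives $\langle\omega_J\rangle=\langle\omega_{J^c}\rangle$ and $\langle\sigma_0\omega_J\rangle=-\langle\sigma_0\omega_{J^c}\rangle$. We also have $pq=\eta$, $p^2+q^2=\zeta$ and $p^2-q^2=\sinh(2\lambda)/s$. Expanding Eq. (19) therefore yields Eq. (6), with

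$$\begin{aligned}\Phi&=\zeta^2-2\eta^2+\zeta\eta\sum_i\langle\omega_i\rangle+\eta^2\sum_{i<i'}\langle\omega_i\omega_{i'}\rangle,\\ \Theta&=\frac{\sinh2\lambda}{s}\Big[\zeta\langle\sigma_0\rangle+\eta\sum_i\langle\sigma_0\omega_i\rangle\Big].\end{aligned}\tag{20}$$

Since $\sigma_0\omega_i=c\sigma_0-s\sigma_i$, the second line is Eq. (9). Reflection in $y=0$ combined with spin reversal shows that $\Phi$ is even in $h$ and $\Theta$ is odd.

We evaluate these averages with the fermionic transfer matrix [15], at first in a box of finite height. A fermion at integer position $n$ represents a broken bond between rows $n\pm\frac12$ of a column. Let $A_n$ and $B_n$ be the sum and difference of its creation and annihilation operators. They are real matrices with $A_n^\dagger=A_n$, $B_n^\dagger=-B_n$ and $A_n^2=-B_n^2=1$, and distinct ones anticommute. The spin in row $h=j+\frac12$ is $\sigma_h=\prod_{n<h}A_nB_n$, and $B_jA_{j+1}$ flips it. Up to a constant, the transfer matrix is $V=V_2^{1/2}V_1V_2^{1/2}$, with

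$$V_1=\exp\Big(K^*\sum_nB_nA_{n+1}\Big),\qquad V_2=\exp\Big(K\sum_nA_nB_n\Big),\qquad \sinh2K^*=1/s .$$

An all-liquid boundary column is the vacuum $|0\rangle$, and the interfacial boundary column is $A_0|0\rangle$. Propagating them to the central column gives normalized states $\Psi\propto V^M|0\rangle$ and $\xi\Psi$, where $\xi\propto V^MA_0V^{-M}$.

Conjugation by $V$ preserves linear forms $\sum_n(a_nA_n+b_nB_n)$. Away from the top and bottom it multiplies the Fourier series $(a,b)^{\mathsf T}$ by

$$\frac1s\,R\begin{pmatrix}c&e^{i\theta}\\e^{-i\theta}&c\end{pmatrix}R=\begin{pmatrix}\cosh\gamma&-e^{-i\chi}\sinh\gamma\\-e^{i\chi}\sinh\gamma&\cosh\gamma\end{pmatrix},\quad R=\begin{pmatrix}\cosh K&-\sinh K\\-\sinh K&\cosh K\end{pmatrix}.\tag{21}$$

The $M$th power is obtained by replacing $\gamma$ with $M\gamma$. Because $A_n-B_n$ annihilates $|0\rangle$, the form with $(a,b)=(\bar D,-D)$ and its translates annihilate $\Psi$. These forms have finite range, since $D$ is a trigonometric polynomial.

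The vectors $A_n\Psi$ are orthonormal, because a real antisymmetric operator has zero average in a real state. The same holds for the $B_n\Psi$. The annihilation conditions give a convolution equation for the overlaps $\langle A_nB_{n'}\rangle_+$. As $D$ has no zeros, its only bounded solution at infinite height is $\Gamma_{n-n'}$. In that limit we may therefore identify these vectors with Fourier series, with inner product $(g,g')=\sum_n g_ng'_n$:

$$A_n\Psi=e^{in\theta},\qquad B_n\Psi=\Gamma e^{in\theta},\qquad \xi\Psi=f .\tag{22}$$

The last equality follows from $\cosh M\gamma-\Gamma e^{i\chi}\sinh M\gamma=1/D$. In particular $(f,A_n\Psi)=f_n$. Since $\bar\Gamma f=\bar f$, we also have $(f,B_n\Psi)=f_{-n}$.

The even part $\Phi$ involves only four linear forms,

$$A^\pm=A_{j+1}\cosh K\pm B_{j+1}\sinh K,\qquad B^\pm=B_j\cosh K\pm A_j\sinh K .$$

They equal $V_2^{\mp1/2}A_{j+1}V_2^{\pm1/2}$ and $V_2^{\mp1/2}B_jV_2^{\pm1/2}$, and satisfy $(A^\pm)^\dagger=A^\mp$ and $(B^\pm)^\dagger=-B^\mp$. A factor $\omega_i$ reverses the sign of one coupling. On a horizontal bond this inserts a spin flip next to $V_1$, and on a vertical bond it inserts $c-sA_nB_n$. At the central column, therefore,

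$$\begin{gathered}\omega_1\to B^+A^+,\qquad\omega_2\to A^+A^-,\qquad\omega_3\to B^-A^-,\qquad\omega_4\to-B^+B^-,\\ \omega_1\omega_2\to B^+A^-,\qquad\omega_1\omega_4\to-A^+B^-,\qquad\omega_1\omega_3\to B^+A^+B^-A^- .\end{gathered}\tag{23}$$

The other three pairs are complements of these. In the state $\Psi$, Eq. (22) gives the averages listed in Eq. (8): $u_x$ for $\omega_1$ and $\omega_3$, $u_y$ for $\omega_2$ and $\omega_4$, and $v_L$ for each adjacent pair. Wick's theorem gives $\langle\omega_1\omega_3\rangle_+=u_x^2+u_y^2-v_L^2$. Substitution in Eq. (20) produces $\Phi_+$.

Write $\delta\langle\cdot\rangle=\langle\cdot\rangle-\langle\cdot\rangle_+$ for the change caused by the interface. For linear forms $O$ and $O'$, Wick's theorem applied to $\xi^\dagger OO'\xi$ gives

$$\delta\langle OO'\rangle=(f,O\Psi)(f,O'^\dagger\Psi)-(f,O'\Psi)(f,O^\dagger\Psi).$$

Using Eq. (23), we find

$$\begin{aligned}\delta\langle\omega_1\rangle=\delta\langle\omega_3\rangle&=(c+1)X_+-(c-1)X_-,\\ \delta\langle\omega_2+\omega_4\rangle&=2sX_0,\\ \delta\langle\omega_1\omega_2\rangle=\delta\langle\omega_1\omega_4\rangle&=(c+1)X_++(c-1)X_-,\\ \delta\langle\omega_1\omega_3\rangle&=2u_x\,\delta\langle\omega_1\rangle+u_y\,\delta\langle\omega_2+\omega_4\rangle-2v_L\,\delta\langle\omega_1\omega_2\rangle .\end{aligned}\tag{24}$$

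The last line is exactly linear in the changes, because $\xi^\dagger$ and $\xi$ can contract with only two of the four forms. Inserting Eq. (24) in Eq. (20) proves Eq. (7).

The odd part requires the neat magnetization, which was first calculated by Abraham and Reed [6]. We derive the form needed here, including the adjacent columns. By Wick's theorem, $\langle\sigma_h\sigma_{h+r}\rangle_+$ is the $r\times r$ Toeplitz determinant with symbol $\Gamma$. For a smooth periodic $\ln\Gamma$ with $\kappa_0=0$, the strong Szegő theorem [16] gives its limit as $\exp\sum_{n>0}n\kappa_n\kappa_{-n}$. Distant spins in a strip decouple, so $\langle\sigma_h\rangle_+=m_0$.

Now consider the bounded symmetric form $C(g,g')=\langle g|\sigma_h|g'\rangle/m_0$ on the space of Eq. (22). The operator $\sigma_h$ commutes with fermions above $h$ and anticommutes with those below. Discarding real antisymmetric operators once more, we find that $C$ equals the inner product on the span of $\{A_n\Psi\}_{n>h}$. It equals minus the inner product on the span of $\{B_n\Psi\}_{n<h}$, and it vanishes between the two spans.

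The function $\Lambda e^{in\theta}=\Gamma\bar\Lambda e^{in\theta}$ lies in the first closed span when $n>h$ and in the second when $n<h$. Any $g$ can be expanded in these functions, with coefficients $(g/\Lambda)_n$. Consequently

$$C(g,g')=\tfrac12\sum_n\operatorname{sgn}(n-h)\big[(g/\Lambda)_n(\bar\Lambda g')_n+(\bar\Lambda g)_n(g'/\Lambda)_n\big].\tag{25}$$

Taking $g=g'=f$ gives $m(h)$ in Eq. (10). The series $\Lambda^{\pm1}$ have constant term 1 and no negative frequencies, so Eq. (25) also gives

$$\begin{aligned}C(g,A^\pm\Psi)&=(g/\Lambda)_{j+1}\cosh K\pm(\bar\Lambda g)_{j+1}\sinh K,\\ C(g,B^\pm\Psi)&=-(g/\Lambda)_j\cosh K\mp(\bar\Lambda g)_j\sinh K .\end{aligned}\tag{26}$$

In particular $C(B^+\Psi,A^-\Psi)=-s\kappa_1$. Wick's theorem holds between any two fermionic vacua with nonzero overlap [17], here $\sigma_h\Psi$ and $\Psi$. Applied to $\xi^\dagger\sigma_hB^-A^-\xi$, it gives

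$$\begin{aligned}\frac{\langle\sigma_0\omega_3\rangle}{m_0}&=C(f,f)\,C(B^+\Psi,A^-\Psi)+C(f,B^-\Psi)\,C(f,A^+\Psi)-C(f,A^-\Psi)\,C(f,B^+\Psi)\\&=-s\kappa_1\,m(h)/m_0-s(\varphi_j\psi_{j+1}-\psi_j\varphi_{j+1}).\end{aligned}\tag{27}$$

Since $\langle\sigma_0\omega_3\rangle=cm-s\tilde m$, this completes the proof of Eqs. (6)–(10).

We turn to large $L$. The function $\gamma$ has a unique minimum at $\theta=0$, where $\gamma=\tau+\theta^2/(2\sinh\tau)+O(\theta^4)$. Moreover,

$$2e^{-M\gamma}D=1+e^{i\chi}+e^{-L\gamma}(1-e^{i\chi}).$$

Thus $e^{-M\gamma}D$, $\Gamma$ and $\Lambda$ converge exponentially fast, with their derivatives, to smooth nonvanishing limits. On $[-\pi,\pi]$ it follows that

$$f(\theta)/f(0)=e^{-w^2\theta^2}+O\big(|\theta|\,e^{-\nu L\theta^2}\big)\tag{28}$$

for some $\nu>0$. The functions $\varphi$ and $\psi$ are real and even, because $f/\bar f=\Lambda/\bar\Lambda$. They therefore obey Eq. (28) with $\theta^2$ in place of $|\theta|$, and $\varphi(0)\psi(0)=f(0)^2$.

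Fourier transformation now shows that $X_\pm$, $X_0/2$, $\varphi_j\psi_{j+1}$ and $\psi_j\varphi_{j+1}$ all equal $G(h)+O(L^{-1})$, uniformly in $h$. By Parseval's identity and the Cauchy–Schwarz inequality, the errors in $X_\pm$ and $X_0$ sum over $h$ to $O(L^{-1/2})$. The same argument gives $\sum_n|\varphi_n\psi_n-G(n)|=O(L^{-1})$. With the midpoint rule we obtain $m(h)=-m_0\operatorname{erf}(h/\sqrt2w)+O(L^{-1})$.

The constants $u_x$, $u_y$ and $v_L$ converge exponentially to the bulk averages $u=c-s\langle\sigma_0\sigma_1\rangle_+$ and $v=c^2-2cs\langle\sigma_0\sigma_1\rangle_++s^2\langle\sigma_1\sigma_2\rangle_+$. The bulk nearest-neighbor and diagonal correlations are $(c/s)[\frac12+(1-k)\mathbf K/\pi]$ and $2\mathbf E/\pi$ [13,16], which gives Eq. (14). Substitution in Eqs. (7) and (9) yields Eqs. (11) and (13). Since $P=\Phi/\Phi_+$, the summed error bound also gives $\sum_h[P(h)-1]\to\ell$.

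These estimates survive differentiation with respect to $K$. Differentiating the exponent in $f(\theta)/f(0)$ produces only factors $O(L\theta^2)$, which are absorbed by reducing $\nu$. Equation (17) then follows from $\beta\Delta F=-\ln P$ and $\beta\Delta E=K\,\partial_K(\beta\Delta F)$.

It remains to establish the two signs. By Kramers–Wannier duality [18], $u$ and $v$ are the nearest-neighbor and diagonal correlations of an Ising model with coupling $K^*$. By Griffiths' inequalities [19], they lie in $[0,1]$ and do not increase with $K$. The right side of Eq. (16) increases with $s$ and $c$ and decreases with $u$ and $v$, so $\alpha_\ell>0$. Finally, $\tau<2K$ and $s<c$ imply

$$\alpha_w=K\Big(1+\frac1s\Big)\coth\tau>K\Big(1+\frac1c\Big)\frac cs=K\coth K>1 .\tag{29}$$

## V. Conclusions

The two-dimensional model of Ref. [2] can be solved with all of its bubbles and overhangs, at any temperature below $T_c$. For the most strongly adsorbing solute, the energetic driving force and the entropic penalty are properties of the full model throughout this range.

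The solution also isolates the role of long capillary waves. They enter Eq. (17) through the width $w$. The term $\alpha_w(1-h^2/w^2)G(h)$ deepens the energy and entropy minima and creates the flanking maxima, but it integrates to zero. The depths of the minima decay as $L^{-1/2}$, whereas the surface excess tends to a limit. The adsorption length $\ell$ is therefore the quantity to compare between systems of different size.

We have no closed form in three dimensions, but two conclusions hold there rigorously. Surface propensity peaks at exactly $\epsilon_1=\epsilon_0/2$, whatever the shape of the solute. For a single-cell solute with $0<\epsilon_1<\epsilon_0$, Eq. (18) also bounds the enhancement above and below by the local excess energy of the neat interface, with constants independent of system size. This gives a precise form, within the lattice gas, to the proposal of Refs. [1,2] that a solute adsorbs by displacing high-energy solvent.

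## Appendix

Here we prove the statements made for general $d$. Take $\mu=-d\epsilon_0$ and a finite box symmetric about $y=0$. In Eq. (3), let $Z_l$ and $Z_v$ refer to a solute at the same position with all-liquid and all-vapor boundaries, each normalized by the corresponding neat partition function. In the infinite strip this agrees with the earlier definition.

Let $Q(\lambda)$ and $Q_+(\lambda)$ be Ising partition functions, with interfacial and all-liquid boundaries, in which the $2d$ bonds at $\sigma_0$ have coupling $\lambda$. Both are even in $\lambda$. By reflection and spin reversal, the terms $\sigma_0=\pm1$ correspond to $Z(\pm h)$ in $Q$, and to $Z_l$ and $Z_v$ in $Q_+$. Hence

$$P=\frac{Q(\lambda)/Q_+(\lambda)}{Q(K)/Q_+(K)},\qquad \frac{d}{d\lambda}\frac{Q}{Q_+}=-\frac{N}{Q_+^2},\qquad N=Q_+'Q-Q_+Q' .\tag{A1}$$

We use Ginibre's duplication of variables [19], as in the proof that surface tension increases with the couplings [20]. Write the spins in $Q_+$ as $\sigma_i$ and those in $Q$ as $t_i\sigma_i$, with $t_i=\pm1$. With $K_{ab}\in\{K,\lambda\}$ the coupling on bond $ab$,

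$$N(\lambda)=\sum_{t}\sum_{i=1}^{2d}(1-t_0t_i)\sum_\sigma\sigma_0\sigma_i\prod_{\langle ab\rangle}e^{K_{ab}(1+t_at_b)\sigma_a\sigma_b}.\tag{A2}$$

Each bond factor is either 1 or $\cosh2K_{ab}+\sigma_a\sigma_b\sinh2K_{ab}$. Every spin monomial has a nonnegative sum, because $\sigma=1$ on the boundary. Thus $N$ is a polynomial in $\cosh2\lambda$ and $\sinh2\lambda$, of degree at most $2d$, with nonnegative coefficients.

To see that $N>0$ for $\lambda>0$, choose $t=1$ on cell 0 and the vertical line below it, and $t=-1$ on the line above it. Both $\sigma_0$ and its upper neighbor are then joined to the boundary by bonds with nontrivial factors, which supplies a positive term. Hence $P$ decreases strictly with $|\lambda|$. It equals 1 at $|\lambda|=K$, that is, at $\epsilon_1=0$ and $\epsilon_1=\epsilon_0$.

Since $e(h)=N(K)/[Q(K)Q_+(K)]$, integration of Eq. (A1) gives

$$P-1=e(h)\int_{|\lambda|}^K\frac{N(x)}{N(K)}\Big[\frac{Q_+(K)}{Q_+(x)}\Big]^2dx .\tag{A3}$$

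For $0\le x\le K$ we have $\sinh(2x)/s\le\cosh(2x)/c\le1$. The polynomial form of $N$ then implies $(\sinh(2x)/s)^{2d}\le N(x)/N(K)\le1$. In addition, $0\le Q_+'/Q_+\le2d$ gives $1\le Q_+(K)/Q_+(x)\le e^{2d(K-x)}$. These bounds prove Eq. (18).

A solute of arbitrary shape that does not touch the boundary exerts the same field $\lambda$ through each of its contacts with solvent. Summing over the sign of this field introduces a single spin $\sigma_0$ coupled to all contacts. With $Z(-h)$ referring to the mirror image of the solute, $P$ equals $Q/Q_+$ times a factor independent of $\lambda$. Equation (A2), summed over contacts, again gives $N\ge0$ for $\lambda\ge0$. The propensity is therefore maximal at $\epsilon_1=\epsilon_0/2$ for every shape.
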